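\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\qedof}[1]{\hfill\mbox{$\Box_{\ref{#1}}$}\par\medskip}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\ind}{\downarrow}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}

\title{Weak benignity in superstable theories\\
follows from additivity of dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Baizhanov, Baldwin and Shelah \cite{BBS} proved that, in a superstable
structure, a predicate for a set $A$ cannot separate two tuples with the
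same strong type over $A$. We give a short proof of their theorem from
the basic properties of regular types. The terminology comes from the
work of Baizhanov and Baldwin \cite{BaBa} on expansions of stable
structures.

\begin{definition}
Let $M$ be an $L$-structure and $A\subseteq M$. Put $L^*=L\cup\{P\}$,
and write $\tp_*$ for types in the expansion $(M,A)$ that interprets $P$
as $A$.
\begin{enumerate}
\item Call $A$ {\em benign} in $M$ if $\tp(a/A)=\tp(b/A)$ implies
$\tp_*(a/A)=\tp_*(b/A)$ for all finite tuples $a,b$ from $M$.
\item Call $A$ {\em weakly benign} in $M$ if the same conclusion follows
from $\stp(a/A)=\stp(b/A)$.
\end{enumerate}
\end{definition}

An example of Shelah \cite[Lemma 0.3]{BBS} shows that even an
$\omega$-stable structure can have a subset which is not benign. The
conjecture put forward in \cite{BBS} therefore concerns the weaker
notion.

\begin{conjecture}[Baizhanov--Baldwin--Shelah]\label{conj}
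Every subset of a stable structure is weakly benign.
\end{conjecture}

The theorem of \cite{BBS} is the superstable case, and that is the case
treated here. The original proof, the only earlier one we know, refines a
counterexample by a transfinite construction involving infinitary
elementary submodels. It then reaches a contradiction through the theory
of $\mathcal P$-simple types and $\mathcal P$-weight of \cite[V.4]{Sh}.
We need neither the construction nor that theory.

Our proof has two parts. In Section~\ref{compare} we show that conjugate
regular types which are nonorthogonal to $A$ have equal dimensions, by
comparing both with a third conjugate chosen outside the model. In
Section~\ref{extend} an induction on $U$-rank turns this into a
back-and-forth system. The predicate $P$ appears only at the very end.

Several of the ideas have earlier sources. Equality of dimensions for
conjugate types, and its use to obtain homogeneity for strong types, come
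from the study of models of $\omega$-stable theories by Bouscaren and
Lascar \cite{BoLa}; see also Pillay \cite{Pi82}. Our observation is that
this method works over an arbitrarily large set $A$ in any superstable
theory, once prime models are replaced by a-prime models, and that it is
all the theorem requires. The connection between benign sets and
homogeneity is from \cite{BaBa}; compare \cite[Proposition 5.3]{CaZi}.
From \cite{BBS} we retain the separate treatment of types orthogonal to
$A$ and the plan of computing one invariant in two ways. Conant and
Laskowski \cite{CoLa} use a related dimension count in weakly minimal
theories.

\section{Comparing conjugate types}\label{compare}

This section takes place entirely in the language $L$. Fix a complete
superstable theory $T$, of any cardinality, and work in a monster model
$\mon=\mon^{\rm eq}$. Thus types over algebraically closed sets are
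stationary.

\begin{notation}
\begin{enumerate}
\item The letters $a,b,c,d,e,t,x$ denote finite tuples. We write
$a\equiv_B b$ for $\tp(a/B)=\tp(b/B)$, and $X\ind_B Y$ for forking
independence.
\item The letters $p,q$ denote types over $\mon$. We say $p$ is {\em
based on} $B$ if it does not fork over $B$ and its restriction $p|B$ is
stationary. We write $p\perp A$ if $p$ is orthogonal to every $q$ that
does not fork over $A$.
\item An {\em a-model} is a model $N$ that realizes every type over
$\acl(F)$ for each finite $F\subseteq N$. Any $|T|^+$-saturated model is
an a-model.
\end{enumerate}
\end{notation}

Beyond the calculus of forking, canonical bases and $U$-rank, we use the
following two groups of textbook facts. They can be found in
\cite[Chapter IV, V.1, V.3]{Sh}; see also \cite[Section 1.4]{Pi}.

\begin{fact}\label{prime}
\begin{enumerate}
\item Over any set $B$ there is an {\em a-prime} model: an a-model
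$N\supseteq B$ such that each elementary map from $B$ into an a-model
$M$ extends to an elementary map from $N$ into $M$. In particular, $N$
can be chosen inside any a-model containing $B$.
\item If $N$ is an a-model and $N'$ is a-prime over $Nc$, then
$X\ind_N c$ implies $X\ind_N N'$. In particular, every
$e\in N'\setminus N$ forks with $c$ over $N$.
\item If $N\subsetneq N'$ are a-models, then $\tp(e/N)$ is regular for
some $e\in N'\setminus N$.
\end{enumerate}
\end{fact}

A nonalgebraic type $p$ based on $B$ is {\em regular} when it is
orthogonal to every forking extension of $p|B$. This does not depend on
the choice of $B$. For $B\subseteq M$, a {\em basis} for $p|B$ in $M$ is
a maximal $B$-independent set of realizations of $p|B$ in $M$.

\begin{fact}\label{regular}
\begin{enumerate}
\item If $p$ is regular and based on $B\subseteq M$, all bases for $p|B$
in $M$ have the same cardinality, written $\dim_p(M/B)$.
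\item Nonorthogonality is an equivalence relation on regular types. If
$N\subseteq M$ are a-models and $p,q$ are nonorthogonal regular types
based on $N$, then $\dim_p(M/N)=\dim_q(M/N)$.
\item Let $A=\acl(A)\subseteq B$, and let $p$ be based on $B$ with
$p\not\perp A$. If $\tau\in\Aut(\mon/A)$ and $\tau B\ind_A B$, then
$p\not\perp\tau p$.
\end{enumerate}
\end{fact}

Additivity of dimension is also classical. We include a proof because we
need it with no bound on the size of the base $B$.

\begin{lemma}\label{add}
Let $N\subseteq M$ be a-models and let $p$ be a regular type based on
$B\subseteq N$. Then
$$\dim_p(M/B)=\dim_p(N/B)+\dim_p(M/N).$$
\end{lemma}

Proof. Take a basis $I$ for $p|B$ in $N$, and extend it to a basis
$I\cup J$ for $p|B$ in $M$, with $J$ disjoint from $I$. Put
$C=\acl(BI)$. Then $N$ omits $p|C$, and $J$ is a $C$-independent set of
realizations of $p|C$. It is enough to prove $J\ind_C N$. For then $J$
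is an $N$-independent set of realizations of $p|N$, and it is maximal in
$M$ because $M$ omits $p|BIJ$.

Choose a finite $F_0\subseteq C$ such that $p$ is based on $\acl(F_0)$.
Let $X$ be the set of realizations of $p|\acl(F_0)$ in $N$, and let $d$
be a finite tuple of distinct members of $J$. By transitivity it suffices
to show $d\ind_C X$ and $d\ind_{CX}N$.

No $x\in X$ realizes $p|C$, so each $\tp(x/C)$ is a forking extension of
$p|\acl(F_0)$. By regularity, $\stp(x/D)$ is orthogonal to $p$ for every
$D\supseteq C$. Hence a Morley sequence of $p$ over such a $D$ remains a
Morley sequence of $p$ over $Dx$. Adding the members of $X$ to $C$ one
at a time, we obtain $d\ind_C X$.

Next choose a finite $F$ with $F_0\subseteq F\subseteq N$ and
$d\ind_F N$. Since $N$ is an a-model, for $n<\omega$ we can successively
pick $d_n\in N$ realizing $\tp(d/\acl(Fd_0\dots d_{n-1}))$. These tuples
form a Morley sequence in $\stp(d/F)$, and their entries lie in $X$. The
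canonical base of a stationary type is definable over any infinite Morley
sequence in it. So $\tp(d/N)$ does not fork over $X$, and therefore
$d\ind_{CX}N$. \qedof{add}

For the next two lemmas fix an a-model $M$, an algebraically closed set
$A\subseteq M$, a finite tuple $t\in M$, and a type $p$ based on
$B=\acl(At)$.

\begin{lemma}\label{orth}
If $p\perp A$, then $p|B$ is realized in $M$.
\end{lemma}

Proof. Choose a finite $F\subseteq A$ such that $t\ind_F A$ and $p$ is
based on $\acl(Ft)$. Let $d\in M$ realize $p|\acl(Ft)$. For each tuple
$x$ from $A$, the type $\stp(x/Ft)$ does not fork over $F$, so it is
orthogonal to $p$. Thus $d\ind_{Ft}A$, and $d$ realizes $p|B$.
\qedof{orth}

The remaining case is the heart of the proof.

\begin{lemma}\label{conjugate}
Suppose $p$ is regular and $p\not\perp A$. If $\sigma\in\Aut(\mon/A)$
and $\sigma t\in M$, then
$$\dim_p(M/B)=\dim_{\sigma p}(M/\sigma B).$$
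\end{lemma}

Proof. Choose $\tau\in\Aut(\mon/A)$ with $\tau B\ind_A M$, and put
$$(B_0,p_0)=(B,p),\qquad (B_1,p_1)=(\sigma B,\sigma p),\qquad
(B_2,p_2)=(\tau B,\tau p).$$
Enumerate $B_1$ and $B_2$ by applying $\sigma$ and $\tau$ to an
enumeration of $B$. By Fact~\ref{regular}(3), both $p_0$ and $p_1$ are
nonorthogonal to $p_2$, and hence to each other.

Let $M'$ be a-prime over $M\cup\{\tau t\}$; it contains $B_2$. By
Fact~\ref{regular}(2) we may set
$$k=\dim_{p_0}(M'/M)=\dim_{p_1}(M'/M).$$
Every member of a basis for $p_0|M$ in $M'$ forks with $\tau t$ over
$M$, by Fact~\ref{prime}(2). In a superstable theory a finite tuple forks
with only finitely many members of an independent set, so $k$ is finite.

Fix $i\in\{0,1\}$, and let $N\subseteq M'$ be a-prime over $B_iB_2$. The
sequences $B_i$ and $B_2$ are independent realizations of the same type
over $A$. That type is stationary because $A=\acl(A)$, so the map
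exchanging $B_i$ and $B_2$ is elementary. This map exchanges $p_i|B_i$
with $p_2|B_2$, and it extends to an elementary embedding of $N$ into
itself. The embedding takes a basis in $N$ for either type to an
independent set of realizations of the other. Consequently
$$\dim_{p_i}(N/B_i)=\dim_{p_2}(N/B_2).$$
Fact~\ref{regular}(2) also gives $\dim_{p_i}(M'/N)=\dim_{p_2}(M'/N)$.
Adding these two equations by Lemma~\ref{add}, we find
$\dim_{p_i}(M'/B_i)=\dim_{p_2}(M'/B_2)$. Now apply Lemma~\ref{add} to
$B_i\subseteq M\subseteq M'$:
$$\dim_{p_i}(M/B_i)+k=\dim_{p_2}(M'/B_2).$$
The right side is the same for $i=0$ and $i=1$, and the finite number $k$
can be cancelled. \qedof{conjugate}

\section{Extending elementary maps}\label{extend}

We can now prove the theorem of \cite{BBS}. Since types over a model are
stationary, it includes the earlier result of Bouscaren \cite{Bo} that
elementary submodels of a superstable structure are benign.

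\begin{theorem}[Baizhanov--Baldwin--Shelah]\label{main}
Let $T$ be superstable and $M\models T$. Then every $A\subseteq M$ is
weakly benign in $M$.
\end{theorem}

Proof. We first establish an extension property. It asks for no
saturation of the pair, only that the ambient model be an a-model.

\begin{claim}\label{homog}
Let $M$ be an a-model and $A=\acl(A)\subseteq M$. If $a,b,c$ are finite
tuples from $M$ and $a\equiv_A b$, then $ac\equiv_A bd$ for some
$d\in M$.
\end{claim}

Proof. We use induction on $U(c/Aa)$, for all $a$ and $b$ at once. Let
$N\subseteq M$ be a-prime over $Aa$. By Fact~\ref{prime}(1) there is
$\sigma\in\Aut(\mon/A)$ with $\sigma a=b$ and $\sigma N\subseteq M$. If
$c\in N$, take $d=\sigma c$.

Otherwise apply Fact~\ref{prime}(2) and (3) to an a-prime model over $Nc$
inside $M$. This yields $e\in M$ such that $\tp(e/N)$ is regular and $e$
forks with $c$ over $N$. Choose a finite tuple $t\in N$ extending $a$
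with $ce\ind_{At}N$. Then $e$ forks with $c$ over $At$, since otherwise
transitivity would give $e\ind_{At}Nc$. Hence
$$U(c/Ate)<U(c/Aa).$$

Let $p$ be the global nonforking extension of $\tp(e/N)$. It is regular
and based on $B=\acl(At)$, and $e$ witnesses $\dim_p(M/B)\geq 1$. It
follows that some $e'\in M$ realizes $\sigma p|\sigma B$: use
Lemma~\ref{conjugate} if $p\not\perp A$, and apply Lemma~\ref{orth} to
$\sigma t$ and $\sigma p$ if $p\perp A$. Thus
$te\equiv_A(\sigma t)e'$. By induction there is $d\in M$ with
$tec\equiv_A(\sigma t)e'd$. Since $t$ extends $a$ and $\sigma a=b$, we
have $ac\equiv_A bd$. \qedof{homog}

Now let $M\models T$ and $A\subseteq M$ be arbitrary, and suppose
$a,b\in M$ have the same strong type over $A$. Take a $|T|^+$-saturated
elementary extension $(M_1,A_1)$ of $(M,A)$. For each $L$-formula
$E(x,y,z)$ and each $n<\omega$, the following $L^*$-statement about $a,b$
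holds in $(M,A)$, and hence in $(M_1,A_1)$:
\begin{quote}
for every tuple $z$ from $P$, if $E(x,y,z)$ defines an equivalence
relation with at most $n$ classes, then $E(a,b,z)$.
\end{quote}
So $a$ and $b$ have the same strong type over $A_1$, that is,
$a\equiv_{\acl(A_1)}b$.

Consider all pairs $(u,v)$ of finite tuples from $M_1$ with
$u\equiv_{\acl(A_1)}v$. By Claim~\ref{homog}, applied to $M_1^{\rm eq}$
and $\acl(A_1)$, this family has the back-and-forth property. In each
pair, $u$ and $v$ satisfy the same $L$-formulas over $A_1$. In
particular, if a term with parameters from $A_1$ takes a value in $A_1$
at one of $u,v$, then it takes the same value at the other. Thus $u$ and
$v$ satisfy the same atomic $L^*$-formulas over $A_1$, and by
back-and-forth they satisfy the same $L^*$-formulas over $A_1$. Since
$(a,b)$ is in the family and $(M,A)\prec(M_1,A_1)$, we conclude that
$\tp_*(a/A)=\tp_*(b/A)$. \qedof{main}

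\end{document}
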